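\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}{\partial_z}
\newcommand{\dth}{\partial_\theta}
\newcommand{\area}{\operatorname{area}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Projections with constant isoperimetric quotient]{Convex bodies whose projections all have the same isoperimetric quotient}
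\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex Bodies, Projections, Isoperimetric Quotient, Funk Transform, Convex Integration}
\subjclass[2020]{Primary 52A15, 52A38; Secondary 44A12, 58C15}

\begin{abstract}
Chakerian asked in 1970 whether a convex body in $\R^3$ must be a ball if all its planar projections have the same isoperimetric quotient. By theorems of Nakajima and Howard, the answer is yes when the area and the perimeter of the projections are separately constant. We prove that in general the answer is no. For every $q<1$ close enough to $1$ there is a $C^\infty$ convex body of positive curvature all of whose projections have isoperimetric quotient $q$. We also construct smooth bodies all of whose projections have the same positive isoperimetric deficit.
\end{abstract}

\maketitle

\section{Introduction}

The {\it isoperimetric quotient} of a planar convex body is the number $4\pi\area/\per^2$. It is at most $1$, with equality only for discs. Let $K$ be a convex body in $\R^3$ and let $K|u^\bot$ be its orthogonal projection onto the plane $u^\bot$. In 1970 Chakerian \cite{Ch} asked whether $K$ must be a ball if, for some constant $q$,
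\begin{equation}\label{e:IQ}
4\pi\area(K|u^\bot)=q\,\per(K|u^\bot)^2\quad\text{for all } u\in\mS^2.
\end{equation}

Neither the perimeter nor the area of the projections characterizes the ball by itself, as bodies of constant width and of constant brightness show (see \cite[Ch.~3]{Ga}). Together they do. This was proved by Nakajima \cite{Nak} for smooth bodies and by Howard \cite{Ho} in general; see \cite{HH} for higher dimensions. So Chakerian's question has a positive answer for bodies of constant width and for bodies of constant brightness. It also has a positive answer for bodies of revolution, which have a circular projection. A related question, on bodies whose projections all have a rotational symmetry, was recently settled in \cite{MRS}. As far as we know, Chakerian's question has remained open. We answer it in the negative.

\begin{Th}\label{T:IQ}
There is $q_0<1$ such that for every $q\in(q_0,1)$ there exists a convex body $K\subset\R^3$, with $C^\infty$ boundary of positive Gaussian curvature, that satisfies \eqref{e:IQ}.
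\end{Th}

No projection of such a body is a disc. As $q\to1$, the support functions of our bodies tend to $1$ in $C^2$, so the answer is negative even in an arbitrarily small neighborhood of the ball. The construction also applies to the isoperimetric deficit.

\begin{Th}\label{T:deficit}
For every $d>0$ there exists a convex body $K\subset\R^3$, with $C^\infty$ boundary of positive Gaussian curvature, such that
$$\per(K|u^\bot)^2-4\pi\area(K|u^\bot)=d\quad\text{for all }u\in\mS^2.$$
\end{Th}

Here is an outline of the proofs. Condition \eqref{e:IQ} is a single nonlocal quadratic equation for two unknown functions, the even and the odd part of the support function. We first solve a relaxed equation, which contains the averaged effect of a rapid oscillation across the parallels of the sphere. This reduces to a heat equation. We then insert the oscillation and remove the resulting error to arbitrarily high order. Errors that vary quickly with the latitude are removed by integrating by parts along great circles, and the others by changing the amplitude of the oscillation. Repeating this step with rapidly decreasing amplitudes gives a smooth exact solution.

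Inserting oscillations is the method of Nash \cite{N1} and Kuiper \cite{Ku}, developed into convex integration by Gromov \cite{Gr}. Our Bessel profile is the one used for isometric embeddings in \cite{BJLT, CDS}. Feeding slow errors back into the amplitude is an idea of K\"all\'en \cite{Ka}, and alternating correction with smoothing goes back to Nash \cite{N2}. Convex integration was applied to Monge--Amp\`ere equations and systems in \cite{LP, Le}, where it gives solutions of class $C^{1,\alpha}$. Here we must control second derivatives in order to obtain a convex body, and we must deal with the nonlocal term coming from the perimeter.

\section{Preliminaries}

We refer to the books \cite{Ga, Sch} for support functions and for the Funk and cosine transforms.

Points of $\mS^2$ are written $x=(x_1,x_2,z)=(r\cos\theta,r\sin\theta,z)$, where $r=\sqrt{1-z^2}$. The area element is $dz\,d\theta$. The words {\it even} and {\it odd} refer to the map $x\mapsto-x$. A {\it zone} is a set $\{|z|\le z_0\}$ with $z_0<1$. A {\it polar cutoff} is a smooth function of $r$, with values in $[0,1]$, that equals $1$ near $r=0$ and vanishes for $r\ge1/2$. The norm of the Sobolev space $H^s(\mS^2)$ is denoted by $\|\cdot\|_s$.

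For $u\in\mS^2$ we traverse the great circle $\mS^2\cap u^\bot$ with velocity $\dot x=u\times x$. A dot denotes the derivative along this circle, and $\la\,\cdot\,\ra$ denotes the mean over it, which is a function of $u$. We have
$$\dot z=u_1x_2-u_2x_1,\qquad \ddot z=-z,\qquad \dot\theta=u_3/r^2.$$
If $K$ has a smooth support function $h$, then $\per(K|u^\bot)=2\pi\la h\ra$ and $\area(K|u^\bot)=\pi\la h^2-\dot h^2\ra$. Hence
\begin{equation}\label{e:deficit}
\per(K|u^\bot)^2-4\pi\area(K|u^\bot)=4\pi^2\big(\la\dot h^2-h^2\ra+\la h\ra^2\big).
\end{equation}
The right-hand side does not change when a constant is added to $h$.

A {\it weight} is a smooth function $c(x,u)$ of a pair of orthogonal unit vectors. If $x$ is not a pole, then $\dot z$ vanishes for exactly two opposite values of $u$, and these zeros are simple. So a weight that is even in $u$ can be written, away from the poles, as
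\begin{equation}\label{e:split}
c(x,u)=c_0(x)+\dot z\,c_1(x,u)
\end{equation}
with smooth $c_0$ and $c_1$. If $v$ is supported in a zone, integration by parts gives
\begin{equation}\label{e:parts}
\la\dot z\,c\,v_z\ra=-\la\dot c\,v+\dot\theta\,c\,v_\theta\ra .
\end{equation}

The {\it Funk transform} $Rv=\la v\ra$ annihilates odd functions and multiplies spherical harmonics of even degree $l$ by $P_l(0)$, where $|P_l(0)|\asymp (1+l)^{-1/2}$. On even functions it is therefore an isomorphism $H^s\to H^{s+1/2}$. Its inverse is
\begin{equation}\label{e:inverse}
R^{-1}g(x)=\frac1{4\pi}\int_{\mS^2} g(u)\,du+\frac1{4\pi}\,\Delta\int_{\mS^2} g(u)\log|x\cdot u|\,du .
\end{equation}
This known formula (cf.\ \cite{Ru}) follows from the Funk--Hecke theorem, since $\int_0^1P_l(t)\log t\,dt=-1/(l(l+1)P_l(0))$ for even $l\ge2$. Put
$$\cC v(u)=\frac1{4\pi}\int_{\mS^2}|x\cdot u|\,v(x)\,dx,\qquad \Det f=\det(\nabla^2f+fI),$$
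$$Xb=\la\dot z^2b\ra,\qquad Tb=b_{\theta\theta}+r^2b+(zr^2b)_z .$$
Then $\cC1=1/2$ and
\begin{equation}\label{e:cosine}
\cC(\Delta+2)=R,\qquad \cC T=X,\qquad \la\dot f^2-f^2\ra=-2\,\cC\Det f .
\end{equation}
Indeed, for $\psi=|x\cdot u|$ the distribution $\nabla^2\psi+\psi I$ is $2\,u\otimes u$ times arc length on $\mS^2\cap u^\bot$. Taking the trace gives the first identity. The adjoint of $T$ is
$$T^*\psi=\psi_{\theta\theta}+r^2(\psi-z\psi_z)=(\nabla^2\psi+\psi I)(e_3\times x,e_3\times x),$$
and $u\cdot(e_3\times x)=-\dot z$, which gives the second. For support functions the third identity is Cauchy's projection formula. Both of its sides are quadratic forms, so it holds for all smooth $f$.

We combine the even and odd parts of a real function $f$ into the complex function $F=f_{\rm even}+if_{\rm odd}$. Thus $F$ belongs to the space $\cH$ of smooth functions with $F(-x)=\overline{F(x)}$, and $\la F\ra=\la f\ra$. Write $F\cdot G=\Re(\overline FG)$. For a parameter $\eps\in[0,1]$ and $F,G\in\cH$ define
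$$Q(F,G)=\la\dot F\cdot\dot G-F\cdot G\ra+(1-\eps^2)\la F\ra\la G\ra,\qquad \Phi(F)=Q(F,F)-2\eps\la F\ra-1 .$$
Even and odd functions are orthogonal on every great circle, so
\begin{equation}\label{e:Phi}
\Phi(F)=\la\dot f^2-f^2\ra+\la f\ra^2-(1+\eps\la f\ra)^2 .
\end{equation}
Our aim is to solve $\Phi(F)=0$. We have $\Phi(F+G)=\Phi(F)+D_FG+Q(G,G)$ and $D_{F+G}=D_F+2Q(G,\cdot\,)$, where
$$D_FG=-2\la\Lambda_F\cdot G\ra,\qquad \Lambda_F=\ddot F+F-(1-\eps^2)\la F\ra+\eps .$$
As in \eqref{e:split} we write $\Lambda_F=\ell_F+\dot z\,\Lambda^1_F$. If $u_x^\bot$ is tangent at $x$ to the parallel through $x$, then
\begin{equation}\label{e:ell}
\ell_F=F-zF_z+r^{-2}F_{\theta\theta}-(1-\eps^2)RF(u_x)+\eps .
\end{equation}

Finally, we fix the language for estimates. Our functions depend on a large parameter $N$, and we use three frequencies
$$N,\qquad \mu=N^{n_1},\qquad \lambda=\mu^{n_2}.$$
An exponent $C$ always denotes an absolute constant, which may change from line to line and does not depend on $n_1$, $n_2$ or any other parameter. Only finitely many such exponents occur. The integers $n_1,n_2\ge4$ are chosen so that $N^C\le\mu^{1/4}$ and $\mu^C\le\lambda^{1/8}$ for all of them. The constants implicit in $\lesssim$ may depend on orders of differentiation and on the data declared fixed, but not on $N$ or $\eps$. All zones are independent of $N$. In the following definitions the bounds are required for all $j,k\ge0$.
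\begin{itemize}
\item A {\it $\nu$-layer of size $t$} is a function $v$ supported in a zone and satisfying $\|\dz^j\dth^kv\|_0\lesssim t\nu^jN^k$.
\item A function $v$ is {\it fast of size $t$} if $v$ and $v_z$ are $\lambda$-layers of size $t$.
\item A function $v$ is {\it slow of size $t$} if $\|\dth^kv\|_{j+1}\lesssim t\mu^jN^k$.
\item $\cA(t)$ consists of the sums of a slow and a fast function of size $t$, and $\cB(t)=R\cA(t)$.
\item A {\it $\nu$-weight of size $t$} is a weight with $\|\dth^kc\|_{C^j}\lesssim t\nu^jN^k$. Here $\dth$ rotates $x$ and $u$ together.
\end{itemize}
A weight that multiplies a layer needs to be defined only over a slightly larger zone. Note that a $\mu$-layer of size $t$ is slow of size $\mu t$, and that a $\lambda$-layer of size $t$ is fast of size $\lambda t$. By the one-dimensional Sobolev inequality in each variable, if $v$ and $v_z$ are layers of sizes $t$ and $t'$, then
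\begin{equation}\label{e:sup}
\sup|v|\lesssim N\sqrt{tt'} .
\end{equation}

Let $\rho$ be an even smooth function on $\R$ with compact support and integral $1$, and let $\Pi_\nu$ be convolution in $z$ with $\nu\rho(\nu z)$. Then
\begin{equation}\label{e:mollify}
v=\Pi_\nu v+\dz I_\nu v=\Pi_\nu v+I_\nu v_z,
\end{equation}
where $I_\nu$ is convolution in $z$ with a bounded odd kernel supported in an interval of length $O(1/\nu)$.

\begin{Lemma}\label{L:sizes}
Let $c$ be a $\nu$-weight of size $1$, where $\nu\in\{N,\mu\}$, and assume that the integrands below are even in $u$.
\begin{enumerate}
\item If $v\in\cA(t)$, then $\la cv\ra\in\cB(\nu^Ct)$. If $v$ is slow of size $t$, then $R^{-1}\la cv\ra$ is slow of size $\nu^Ct$.
\item If $v$ is a $\lambda$-layer of size $t$, then $\la\dot z\,cv\ra\in\cB(\nu^Ct)$.
\item If $G_i\in\cA(t_i)$ and $\sup|\dth^kG_i|\lesssim s_iN^k$ for all $k$, then
$$\la G_1\ra\la G_2\ra\in\cB\big(N^C(s_1t_2+s_2t_1)\big).$$
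\item If $G_i\in\cA(t_i)\cap\cH$, then $Q(G_1,G_2)\in\cB(\lambda^{1/2}\mu^Ct_1t_2)$. The factor $\lambda^{1/2}$ can be omitted if $G_1$ is fast and its bounds hold in the supremum norm.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first claim that an even function $g$ lies in $\cB(t)$ provided that
\begin{equation}\label{e:criterion}
\|\dth^kg\|_{j+3/2}\lesssim t\lambda^jN^k,\qquad\|\dth^k(\zeta g)\|_{j+3/2}\lesssim t\mu^jN^k
\end{equation}
for some fixed smooth even function $\zeta(u_3)$ equal to $1$ near $u_3=0$. Indeed, $R^{-1}(\zeta g)$ is slow. The kernel in \eqref{e:inverse} is smooth when $x$ is near a pole and $u\in\supp(1-\zeta)$. So all derivatives of $R^{-1}((1-\zeta)g)$ are $\lesssim t$ near the poles, and a polar cutoff splits this function into a slow and a fast part.

(1) Extend $c$ to a periodic function on $\R^6$ and expand it in a Fourier series. Each term is a function of $x$ times a function of $u$. Since $R$ maps $H^0$ to $H^{1/2}$, summing the series gives
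\begin{equation}\label{e:weighted}
\|\la cv\ra\|_{1/2}\lesssim\|c\|_{C^8}\|v\|_0 .
\end{equation}
Infinitesimal rotations commute with $\la\,\cdot\,\ra$. Applying them and using \eqref{e:weighted}, we obtain the statement about slow $v$, and also the first bound in \eqref{e:criterion}, with $\nu^Ct$ in place of $t$. It remains to check the second bound when $v$ is fast. If $|u_3|$ is small, the great circle crosses the zone supporting $v$ transversally, along two arcs $\theta=\theta_\pm(z,u)$. Hence
$$\la cv\ra=\frac1{2\pi}\sum_\pm\int c\;v(z,\theta_\pm(z,u))\,\frac{dz}{|\dot z|}.$$
Differentiation in $u$ produces only $\theta$-derivatives of $v$, and the bound follows.

(2) Use \eqref{e:mollify} with a large fixed frequency. Then $\Pi v$ and $Iv$ are fast of size $t$, and we apply \eqref{e:parts} and (1).

(3) By the proof of (1), $\la G_i\ra$ satisfies \eqref{e:criterion} with $t=N^Ct_i$. Apply the product estimate $\|g_1g_2\|_s\lesssim\sup|g_1|\,\|g_2\|_s+\sup|g_2|\,\|g_1\|_s$ to the $\theta$-derivatives of $\la G_i\ra$ and of $\zeta\la G_i\ra$. This gives \eqref{e:criterion} for the product, with the cutoff $\zeta^2$.

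(4) If $G_1$ is slow, then $Q(G_1,G_2)=-\la(\ddot G_1+G_1-(1-\eps^2)\la G_1\ra)\cdot G_2\ra$, and (1) applies with $\nu=\mu$. So suppose that both functions are fast, and expand $\dot G_i=\dot z\,\dz G_i+\dot\theta\,\dth G_i$. By \eqref{e:sup}, the product of $\lambda$-layers of sizes $t_1$ and $t_2$ is a $\lambda$-layer of size $N\lambda^{1/2}t_1t_2$. Its size is $t_1t_2$ if the bounds for one factor hold in the supremum norm. The same is then true for products of fast functions. Now apply (2) to the terms containing $\dot z$, (1) to the other local terms, and (3) to $\la G_1\ra\la G_2\ra$.
\end{proof}

\section{Proof of Theorem~\ref{T:IQ}}

We begin with the relaxed equation $\Phi(F)+X(a^2)=0$. Given a real number $\kappa\neq0$ and a polar cutoff $\chi$, let $S_{F,\chi}$ be the operator on even real functions in $L^2(\mS^2)$ defined by
$$S_{F,\chi}v=R^{-1}\big\la(1-\kappa^{-1}\Re\Lambda_F)\,\chi v\big\ra .$$
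A bound on its norm will allow us to solve the linearized equation near the poles.

\begin{Prop}\label{P:relaxed}
Let $\eps=0$ and let $n$ be a positive integer. There exist $F_0\in\cH$, numbers $0<\delta<r_1<1/2$ and $\kappa\ne0$, and an even function $a_0\ge0$ of class $C^n$, smooth away from the equator, such that
\begin{enumerate}
\item $\Phi(F_0)+X(a_0^2)=0$, and $a_0$ vanishes exactly on $\{r\le\delta\}$;
\item $\inf|\ell_{F_0}|>0$;
\item $\|S_{F_0,\chi}\|\le1/4$ for every polar cutoff $\chi$ supported in $\{r<r_1\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We take
$$F_0=\sigma p+if,\qquad p=z^2-\tau r^{2k}\cos2k\theta,$$
where $f$ is an odd function that equals a nonzero multiple of $r\cos k\theta$ for $r\ge5\delta$. The parameters are chosen in the order $r_1,\delta,k,\tau,\sigma$. The integer $k$ is large and odd, and the others are small and positive.

We first check (2) and (3), for which nothing more about $f$ is needed. A direct computation gives $\Lambda_{z^2}=\frac32(\dot z^2-z^2)$. With $\kappa=-3\sigma/2$ we get
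$$1-\kappa^{-1}\Re\Lambda_{F_0}=r^2+\dot z^2+O(\tau)\quad\text{in } C^8.$$
Here $r^2+\dot z^2=\sum_{i,j\le2}x_ix_jc_{ij}(u)$ with fixed even polynomials $c_{ij}$. By \eqref{e:weighted}, $\|S_{F_0,\chi}\|\le O(r_1^2)+O(\tau)$, where the first constant is absolute. This gives (3).

We have $\ell_{r\cos k\theta}=(1-k^2)r^{-1}\cos k\theta$, so near the equator $\ell_f$ vanishes only where $\cos k\theta=0$. At such points of the equator, $\ell_{r^{2k}\cos2k\theta}=4k^2-1>0$. Also $\ell_{z^2}=-\frac32z^2$. Hence $\ell_p<0$ at the zeros of $\ell_f$ in a thin zone independent of $\tau$. Outside this zone $\ell_p$ is bounded above by a negative constant if $\tau$ is small. Since $\ell_{F_0}=\sigma\ell_p+i\ell_f$, this gives (2).

Next we construct $f$. Write $Q(p,p)=\cC e_p$. The function $e_p=(\Delta+2)R^{-1}Q(p,p)$ is smooth and even, and contains only the frequencies $0,\pm2k,\pm4k$ in $\theta$. By \eqref{e:cosine}, the equation $\Phi(F_0)+Xb=0$ follows from
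\begin{equation}\label{e:Tb}
Tb=e,\qquad e=2+2\Det f-\sigma^2e_p .
\end{equation}

Near the north pole put $y=(x_1,x_2)/z$ and $U=f/z$. The equation $\Det f=\gamma-1$ becomes $\det D^2U=(\gamma-1)(1+|y|^2)^{-2}$. For small $\gamma$, the data $U(y_1,0)=y_1^2/2$, $U_{y_2}(y_1,0)=0$ define a noncharacteristic, strictly hyperbolic Cauchy problem. We use its local well-posedness (see \cite[Ch.~V]{CH} or \cite[Ch.~16]{Ta}): for all $\gamma$ in a $C^\infty$-neighborhood of $0$ there is a smooth solution on a fixed neighborhood of the pole, and it depends continuously on $\gamma$ in $C^\infty$. The corresponding function $f=f^\gamma$ vanishes at the pole together with its gradient, and we may assume that its $C^2$ norm is bounded by an absolute constant.

Take $\delta$ so small that this neighborhood contains the northern cap $r\le5\delta$. Choose smooth functions $\alpha,\zeta,\xi$ of $r$, with values in $[0,1]$, as follows.
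\begin{itemize}
\item $\alpha=0$ for $r\le\delta$, $\alpha>0$ for $r>\delta$, and $\alpha$ is so small that $f^\gamma$ is defined for all $\gamma$ close to $T(\alpha^2)/2$.
\item $\zeta$ is nondecreasing, $\zeta=0$ for $r\le2\delta$, and $\zeta=1$ for $r\ge3\delta$.
\item $\xi$ is a fixed function of $r/\delta$, $\xi=1$ for $r\le4\delta$, and $\xi=0$ for $r\ge5\delta$.
\end{itemize}
On the northern hemisphere set
$$f=\xi f^\gamma+\frac{\omega}{k}\,r\zeta\cos k\theta,\qquad\gamma=\frac12\big(T(\alpha^2)+\sigma^2e_p\big).$$
Since $k$ is odd, $f$ extends to a smooth odd function on $\mS^2$. The constant $\omega>0$ is determined by $Q(F_0,F_0)(e_3)=1$. It depends continuously on $\sigma$, and for $\sigma=0$ we have $\omega^2=2k^2/(k^2-1)$.

For $u$ near $e_3$, the value $Q(F_0,F_0)(u)$ depends only on $F_0$ near the equator, so it is invariant under rotation by $2\pi/k$. Therefore $\cC e=1-Q(F_0,F_0)$ vanishes at $e_3$ together with its gradient. This means that
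\begin{equation}\label{e:moments}
\int_{z>0}x_1e=\int_{z>0}x_2e=\int_{z>0}ze=0 .
\end{equation}

For $0<z<1$ put $t=\log(r/z)$ and $v=z^2r^2b$. Then $\partial_t=-zr^2\dz$, and \eqref{e:Tb} becomes the heat equation
$$v_t-v_{\theta\theta}=-z^2r^2e .$$
Let $v$ be the solution that vanishes for $r\le\delta$. For $r\le2\delta$ we have $e=T(\alpha^2)$, and so $b=\alpha^2$. We claim that $b$ has a positive lower bound for $r\ge2\delta$.

First consider $r\le5\delta$, with $\sigma=0$ and $k\to\infty$. The mixed term in $\Det f$ is a sum of smooth functions of size $O(k)$ multiplied by $e^{\pm ik\theta}$. The term $\Det(\omega k^{-1}r\zeta\cos k\theta)$ equals its mean in $\theta$ plus a smooth function of size $O(1)$ multiplied by $\cos2k\theta$. Solving the heat equation gains a factor $k^{-2}$ on these oscillating terms, so they contribute $O(1/k)$ to $v$. The mean converges to $-r^{-1}(r^3\zeta\zeta_z)_z$. Since $(z/r)_z=r^{-3}$, its contribution to $v$ converges to
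$$\int_z^1\frac zr\big(r^3(\zeta^2)_z\big)_z\,dz=\zeta^2+(\zeta^2)_t .$$
This function is nonnegative, and it equals $1$ for $r\ge3\delta$. The remaining part of $e$ is $2+2\Det(\xi f^\gamma)$, which is bounded by an absolute constant. Its contribution to $v$ is $z^2r^2\alpha^2$ for $r\le4\delta$, and is $O(\delta^2)$ for $4\delta\le r\le5\delta$. We conclude that for $k$ large, and then for $\sigma$ small,
\begin{equation}\label{e:positive}
v>0\ \text{ for }2\delta\le r\le5\delta,\qquad v-z^2=O(\delta^2)\ \text{ at }r=5\delta,
\end{equation}
with an absolute constant.

Now consider $r\ge5\delta$. There $\Det f=0$, so $e=2-\sigma^2e_p$. The Fourier coefficients of $v$ in $\theta$ are
\begin{equation}\label{e:modes}
\hat v_j(z)=-\Big(\frac zr\Big)^{j^2}\int_z^1\Big(\frac rz\Big)^{j^2}z\,\hat e_j\,dz .
\end{equation}
By \eqref{e:moments}, for $|j|\le1$ we may replace $-\int_z^1$ by $\int_0^z$. Hence $\hat v_{\pm1}=0$ and $\hat v_0=z^2(1+O(\sigma^2))$. The function $v-z^2$ solves the heat equation with source $O(\sigma^2z^2)$. On the frequencies $|j|\ge2$ the heat semigroup has norm $O(e^{-4t})$ in the supremum norm, whereas $e^{2t}z^2=r^2$ increases with $t$. So Duhamel's formula and \eqref{e:positive} give
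$$|v-z^2|\le\big(O(\delta^2)+O(\sigma^2)\big)z^2\le z^2/2,$$
where the first constant is absolute. The claim follows.

Extend $b$ to an even function. It remains to check its regularity at the equator, which we read off from \eqref{e:modes}. The coefficient $\hat b_0=z^{-2}r^{-2}\int_0^zz\hat e_0\,dz$ is smooth, and $\hat b_{\pm1}=0$. For $j\notin\{0,\pm1,\pm2k,\pm4k\}$ we have $\hat b_j=c_jz^{-2}r^{-2}(z/r)^{j^2}$. This formula holds on both sides of the equator because $j^2\equiv j\pmod 2$. The $c_j$ are bounded, as one sees at $z=r$, so the sum of these terms is smooth near $z=0$. For $j=\pm2k,\pm4k$ the function $r^{j^2}\hat e_j$ is even in $z$. Its Taylor expansion shows that $\hat b_j$ is a smooth function plus a constant multiple of $r^{-j^2-2}z^{j^2-2}\log|z|$. Thus $b\in C^{4k^2-3}$, and \eqref{e:Tb} holds on all of $\mS^2$. For large $k$ the function $a_0=\sqrt b$ satisfies (1).
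\end{proof}

We now set up the correction step. Fix $\kappa\ne0$, positive constants $M,c_*,A_0,A_1,\dots$, a polar cutoff $\chi$, and zones $Z\subset Z'$ such that $\supp(1-\chi)$ lies in the interior of $Z$. Let $F\in\cH$, and let $a$ and $g$ be smooth even real functions. We call the triple $(F,a,g)$ {\it admissible} if
\begin{itemize}
\item the $C^j$ norms of $F$, $a$ and $g$ are at most $A_jN^{j/20}$ for all $j\ge0$;
\item $\supp a\subset Z'$, and $a\ge c_*$ on $Z$;
\item $|\ell_F|\ge c_*$ and $\|S_{F,\chi}\|\le1/2$.
\end{itemize}
Up to and including Proposition~\ref{P:step} we assume that $(F,a,g)$ is admissible, that $N^{-M}\le\eta\le1$, and that $N$ is large. All constants are uniform in $F,a,g,\eta$ and $\eps$. We drop the subscript $F$ from $\Lambda$, $\ell$ and $\Lambda^1$, and note that
\begin{equation}\label{e:Lambda}
\|\Lambda\|_{C^j}\lesssim N^{(j+2)/20}.
\end{equation}

The first lemma removes errors that oscillate in $z$.

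\begin{Lemma}\label{L:oscillating}
Let $c$ be an $N$-weight of size $1$ that is even in $u$. Let $v$ be a real $\nu$-layer of size $t$, where $\nu\in\{\mu,\lambda\}$, and let $j\ge0$. Then there is a $\nu$-layer $G\in\cH$ of size $\nu^jt$ such that
$$D_FG-\la c\,\dz^jv\ra\in\cB(\nu N^{3j+C}t).$$
If $c$ vanishes where $\dot z=0$, then $G$ can be taken of size $N^3\nu^{j-1}t$.
\end{Lemma}

\begin{proof}
Replacing $G(x)$ by $\frac12(G(x)+\overline{G(-x)})$ does not change $\la\Lambda\cdot G\ra$, so we may ignore the condition $G\in\cH$. We use induction on $j$. For $j=0$ take $G=0$ and apply Lemma~\ref{L:sizes}(1). For $j\ge1$ let $c_0$ be as in \eqref{e:split}, and put
$$G_1=-\frac{c_0\,\ell}{2|\ell|^2}\,\dz^jv .$$
This is a $\nu$-layer of size $\nu^jt$, and it is zero if $c_0=0$. The weight $c-c_0|\ell|^{-2}\Lambda\cdot\ell$ vanishes where $\dot z=0$. By \eqref{e:Lambda} it equals $\dot z\,c'$, where $c'$ is an $N$-weight of size $N^2$. By \eqref{e:parts},
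$$\la c\,\dz^jv\ra-D_FG_1=-\la\dot c'\,\dz^{j-1}v\ra-\la\dot\theta c'\,\dz^{j-1}v_\theta\ra .$$
The induction hypothesis applies to both terms, with $N^3t$ in place of $t$. Since $N^3\le\nu$, the lemma follows.
\end{proof}

The second lemma solves the linearization of the relaxed equation.

\begin{Lemma}\label{L:slow}
Let $h$ be even, real and slow of size $t$. Then there are $\varphi\in\cH$ and an even real function $\beta$ supported in $Z$, both slow of size $\mu^Ct$, such that
$$D_F\varphi+X\beta-Rh\in\cB(t/\lambda).$$
\end{Lemma}

\begin{proof}
We first remove the error near the poles. Let $S=S_{F,\chi}$ and $v=(1-S)^{-1}h$. By \eqref{e:weighted} and \eqref{e:Lambda}, for $j\ge1$ the $j$-fold commutators of $S$ with infinitesimal rotations have norm $\lesssim N^{(j+10)/20}\le N^j$. Differentiating $v-Sv=h$, we see that $v$ is slow of size $Nt$. For $\varphi_1=-\chi v/(2\kappa)$ we have
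$$D_F\varphi_1=R(\chi v-Sv)=Rh-R\big((1-\chi)v\big)=Rh-\cC e,$$
where $e=(\Delta+2)((1-\chi)v)$. The function $e$ is an even $\mu$-layer of size $\mu^Ct$, supported in a zone $Z_0=\{|z|\le z_0\}$ in the interior of $Z$.

Next we solve $Tb=e$ in distributions. We claim that for smooth even $\psi$
\begin{equation}\label{e:apriori}
\|\psi\|_{L^2(Z_0)}\lesssim\sum_{i=0}^3\|\dz^iT^*\psi\|_{L^2(Z_0)} .
\end{equation}
Let $y(z)$ be the $j$-th Fourier coefficient of $\psi$ in $\theta$, so that $y(-z)=(-1)^jy(z)$. The corresponding coefficient of $T^*\psi$ is $Y=r^2(y-zy')-j^2y$. It suffices to prove $\sup|y|\lesssim\|Y\|_{C^2}$ on $[-z_0,z_0]$, uniformly in $j$, and we may assume that $y$ is real. There are three cases.
\begin{itemize}
\item Let $|j|\ge2$. At a maximum of $|y|$ we have $zyy'\ge0$, and so $|Y|\ge(j^2-1)|y|$ there.
\item Let $|j|=1$. Then $Y=-zr^3(y/r)'$ and $y(0)=Y(0)=0$, so $\sup|y|\lesssim\|Y\|_{C^1}$.
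\item Let $j=0$. Then $(Y/r^2)'=-zy''$, $y(0)=Y(0)$ and $y'(0)=0$, so $\sup|y|\lesssim\|Y\|_{C^2}$.
\end{itemize}
This proves \eqref{e:apriori}. Thus $(\dz^iT^*\psi)_{i=0}^3\mapsto\int e\psi$ is a bounded functional on a subspace of $L^2(Z_0)^4$. Represent it by a vector $(b_i)$ in the closure of this subspace. Then $b=\sum_i(-\dz)^ib_i$ is an even distribution supported in $Z_0$, and $Tb=e$. The map $e\mapsto(b_i)$ is linear and bounded, and it commutes with rotations about the vertical axis. Hence $\|\dth^kb_i\|_0\lesssim\mu^CtN^k$.

Let $m$ be a large fixed integer. Choose $\rho$ with vanishing moments of orders $1,\dots,m+2$, and put $\beta=\Pi_\mu b$. This is a $\mu$-layer of size $\mu^Ct$ supported in $Z$, and $\cC e-X\beta=\cC(e-T\beta)$. We claim that
\begin{equation}\label{e:high}
e-T\beta=(e-\Pi_\mu e)+(\Pi_\mu T-T\Pi_\mu)b=\dz^mv_1,
\end{equation}
where $v_1$ is a $\mu$-layer of size $\mu^{C-m}t$. For the first summand this holds because the Dirac measure minus $\rho$ is the $m$-th derivative of a bounded function with compact support. For the second, recall that the coefficients of $T$ are polynomials $P(z)$ of degree at most $3$. By Taylor's formula,
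$$P\,\Pi_\mu b-\Pi_\mu(Pb)=\sum_{i=1}^3\frac{\mu^{-i}}{i!}\,\big(\mu\rho_i(\mu\,\cdot)\big)*(P^{(i)}b),\qquad\rho_i(z)=z^i\rho(z).$$
Each $\rho_i$ is the $m$-th derivative of a smooth function with compact support, and \eqref{e:high} follows.

Since $\Delta=\dz r^2\dz+r^{-2}\dth^2$, for $j\ge2$ and smooth $\gamma(z)$ the difference
$$\gamma\,\dz^jv_1-(\Delta+2)\big(\gamma r^{-2}\dz^{j-2}v_1\big)$$
is a combination of $\dz^{j-1}v_1$, $\dz^{j-2}v_1$ and $\dz^{j-2}\dth^2v_1$, with coefficients depending on $z$. We apply this repeatedly and use $\cC(\Delta+2)=R$. It follows that $\cC\dz^mv_1$ is a finite sum of terms of two kinds,
$$\la\gamma\,\dz^j\dth^iv_1\ra\quad(i+j\le m)\qquad\text{and}\qquad\cC(\gamma\,\dz^j\dth^iv_1)\quad(j\le1,\ i\le m).$$
By Lemma~\ref{L:oscillating}, the terms of the first kind add up to $D_F\varphi_2$ plus an element of $\cB(\mu^C(N^3/\mu)^mt)$, where $\varphi_2\in\cH$ is slow of size $\mu^Ct$. The terms of the second kind lie in the same class $\cB$, because $\cC=R(\Delta+2)^{-1}$ on even functions. It remains to take $m$ large enough and $\varphi=\varphi_1+\varphi_2$.
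\end{proof}

We now define the oscillation. The Bessel function $J_0$ has a nondegenerate maximum $J_0(0)=1$, and its derivative is negative from there up to its first positive zero. Hence there is a smooth odd function $\Gamma$ on $\R$ with $J_0(\Gamma(y))=(1+y^2)^{-1/2}$. Put
$$E(y,s)=\sqrt{1+y^2}\;e^{i\Gamma(y)\cos s},\qquad p(y,s)=\frac{1-E(y,s)}{y}.$$
Both functions are smooth, and they are even and $2\pi$-periodic in $s$. The mean of $E$ in $s$ is $1$, so the mean of $p$ is $0$. The identity $|E|^2=1+y^2$ says that $2\Re p=y(|p|^2-1)$, so the mean of $|p|^2$ is $1$. For the amplitude $\alpha=\eta a$ set $y=z\alpha/|\ell|$ and
$$V(x,s)=\alpha\frac{\ell}{|\ell|}\,p(y,s),\qquad W=\int_0^sV\,ds,\qquad Y=\int_0^s(|V|^2-\alpha^2)\,ds .$$
The functions $W$ and $Y$ are periodic and odd in $s$, and
\begin{equation}\label{e:profile}
\ell-zV=\ell E,\qquad 2\,\ell\cdot W=zY .
\end{equation}
The oscillation is
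$$w(x)=\lambda^{-1}W(x,\lambda z).$$
It belongs to $\cH$, because $\ell(-x)=\overline{\ell(x)}$ and $p(-y,s)=-\overline{p(y,s)}$.

By a {\it profile of size $t$} we mean a function $U(x,s)$, periodic in $s$ and supported in a zone, with $|\dz^j\dth^k\partial_s^lU|\lesssim t\mu^jN^k$. Thus $V$ and $W$ are profiles of size $\eta$, and $Y$ is a profile of size $\eta^2$. For these three the bounds even hold with $N$ in place of $\mu$. In particular, $w$ is fast of size $\eta$, with bounds in the supremum norm. We write $U'=\dot zU_z+\dot\theta U_\theta$ for the derivative along a great circle with $s$ frozen. When a function of $(x,s)$ is used as a function on the sphere, it is evaluated at $s=\lambda z$.

\begin{Lemma}\label{L:corrugation}
{\rm(1)} We have
\begin{equation}\label{e:corrugation}
\Phi(F+w)=\Phi(F)+X(\alpha^2)-2\lambda^{-1}\la\dot z\,\Lambda^1\cdot W\ra+\cE,
\end{equation}
where
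$$\cE=\lambda^{-1}\la\dot z\,(2V\cdot W'-Y')\ra+\lambda^{-2}\big(\la|W'|^2-|W|^2\ra+(1-\eps^2)\la W\ra^2\big).$$
Moreover, $\cE\in\cB(\mu^C\eta^2/\lambda)$.

{\rm(2)} Let $U$ be a profile of size $t$ with mean zero in $s$. Then there is a function $G_U\in\cH$, fast of size $N^Ct/\lambda$, such that
$$D_FG_U-2\lambda^{-1}\la\dot z\,\Lambda^1\cdot U\ra\in\cB(\eta t/\lambda).$$
\end{Lemma}

\begin{proof}
(1) We have $\dot w=\dot zV+\lambda^{-1}W'$. The derivative of $\dot z\,Y(x,\lambda z)$ along a great circle has mean zero. Since $\ddot z=-z$, this gives
$$\la\dot z^2|V|^2\ra=X(\alpha^2)+\lambda^{-1}\la zY-\dot zY'\ra .$$
On the other hand, by \eqref{e:profile},
$$D_Fw=-\lambda^{-1}\la zY\ra-2\lambda^{-1}\la\dot z\,\Lambda^1\cdot W\ra .$$
The terms $\la zY\ra$ cancel in $D_Fw+Q(w,w)$, and we obtain \eqref{e:corrugation}. The bound on $\cE$ follows from parts (1)--(3) of Lemma~\ref{L:sizes}.

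(2) Let $U_m$ be the profile with mean zero such that $\partial_s^mU_m=U$. By the chain rule,
$$U(x,\lambda z)=\sum_{j=0}^m\dz^jv_j,\qquad v_j(x)=\lambda^{-m}\binom mj\big((-\dz)^{m-j}U_m\big)(x,\lambda z).$$
Here $v_j$ is a $\lambda$-layer of size $\lambda^{-m}\mu^{m-j}t$. Apply Lemma~\ref{L:oscillating}, including its last statement, to the real and imaginary parts of each $v_j$. The sum $G_U$ of the resulting functions is a $\lambda$-layer of size $N^C\lambda^{-2}t$. The error lies in $\cB(N^C(\mu/\lambda)^mt)$. Since $\eta\ge N^{-M}$, it suffices to take $m$ large in terms of $M$.
\end{proof}

Put $F_1=F+w+G_W$. The next lemma gives an approximate right inverse of $D_{F_1}$.

\begin{Lemma}\label{L:inverse}
For every even real $h\in\cA(t)$ there is $G\in\cA(\mu^Ct/\eta)\cap\cH$ such that
$$D_{F_1}G-Rh\in\cB(N^C\mu^{-1/2}t).$$
\end{Lemma}

\begin{proof}
Suppose first that $h$ is slow. In this case we prove the stronger bound
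\begin{equation}\label{e:stronger}
D_{F_1}G-Rh\in\cB(\mu^C\lambda^{-1/2}t).
\end{equation}
Take $\varphi$ and $\beta$ from Lemma~\ref{L:slow}. Replace $(F,\alpha)$ by $(F+\sigma\varphi,\alpha+\sigma\beta/(2\alpha))$ in the identity \eqref{e:corrugation}, and differentiate at $\sigma=0$. This is legitimate because $\alpha\ge c_*\eta$ on $Z$. We denote derivatives in $\sigma$ by a tilde. Then $\tilde V$ and $\tilde W$ are profiles of size $\mu^Ct/\eta$, $\tilde Y$ is a profile of size $\mu^Ct$, and $\tilde\Lambda^1$ is a $\mu$-weight of size $\mu^Ct$. By Lemma~\ref{L:sizes}, both $\tilde\cE$ and $\lambda^{-1}\la\dot z\,\tilde\Lambda^1\cdot W\ra$ lie in $\cB(\mu^Ct/\lambda)$. Therefore
$$D_{F+w}(\varphi+\tilde w)=D_F\varphi+X\beta-2\lambda^{-1}\la\dot z\,\Lambda^1\cdot\tilde W\ra\quad\text{modulo }\cB(\mu^Ct/\lambda).$$
Put $G=\varphi+\tilde w+G_{\tilde W}$. Then $G\in\cA(\mu^Ct/\eta)$ and
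$$D_{F_1}G=D_{F+w}(\varphi+\tilde w)+D_FG_{\tilde W}+2Q(w,G_{\tilde W})+2Q(G_W,G).$$
By Lemmas~\ref{L:slow} and~\ref{L:corrugation}(2), the first two terms add up to $Rh$ modulo $\cB(\mu^Ct/\lambda)$. The last two lie in $\cB(\mu^C\lambda^{-1/2}t)$ by Lemma~\ref{L:sizes}(4). This proves \eqref{e:stronger}.

Now suppose that $h$ is fast. We write $\equiv$ for equality up to an element of $\cB(N^C\mu^{-1/2}t)$ and the Funk transform of a slow function of size $\mu^Ct$. By \eqref{e:stronger}, it suffices to find $G\in\cH$, fast of size $t$, with $D_{F_1}G\equiv Rh$. Let $\Pi=\Pi_\mu$ and $I=I_\mu$, and put
$$v=-\frac{\ell E}{2|\ell E|^2}\,h_z,\qquad E_1=\int_0^s(1-E)\,ds,\qquad G=Iv+\lambda^{-1}E_1\Pi v .$$
We have $v(-x)=-\overline{v(x)}$, and $E_1$ has the same symmetry, so $G\in\cH$. The function $v$ is a $\lambda$-layer of size $t$, and $G$ is a $\lambda$-layer of size $t/\mu$. By \eqref{e:mollify},
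\begin{equation}\label{e:Gz}
G_z=v-E\,\Pi v+(\text{a $\lambda$-layer of size }\mu t/\lambda).
\end{equation}
Hence $G$ is fast of size $t$, and $\sup|\dth^kG|\lesssim\mu^{-1/2}tN^{k+1}$ by \eqref{e:sup}.

We estimate the terms of $D_{F_1}G=D_FG+2Q(w,G)+2Q(G_W,G)$ by Lemma~\ref{L:sizes}. Part (2) gives $D_FG\equiv-2\la\ell\cdot G\ra$, and part (4) gives $Q(G_W,G)\equiv0$. Further,
\begin{align*}
Q(w,G)={}&\la\dot z^2V\cdot G_z\ra+\la\dot z\dot\theta\,V\cdot G_\theta\ra\\
&+\lambda^{-1}\la W'\cdot\dot G-W\cdot G\ra+(1-\eps^2)\la w\ra\la G\ra .
\end{align*}
By parts (1)--(3), all terms on the right except the first are $\equiv0$. In the first term we split $V\cdot G_z$ by \eqref{e:mollify}, and use \eqref{e:parts} with $c=\dot z$. This gives $\la\dot z^2V\cdot G_z\ra\equiv\la z\,I(V\cdot G_z)\ra$. Altogether,
$$D_{F_1}G\equiv RH,\qquad H=-2\,\ell\cdot G+2z\,I(V\cdot G_z).$$

Up to $\mu$-layers of size $N^Ct$ and $\lambda$-layers of size $N^Ct/\mu$, we obtain from \eqref{e:mollify}, \eqref{e:profile} and \eqref{e:Gz} that
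$$H_z=-2(\ell-zV)\cdot G_z=-2(\ell E)\cdot(v-E\,\Pi v)=h_z+2(1+y^2)\,\ell\cdot\Pi v .$$
The last term is itself a $\mu$-layer of size $N^Ct$. Hence $H-h=\Pi(H-h)+I(H-h)_z$ is the sum of a slow function of size $\mu^Ct$ and a fast function of size $N^Ct/\mu$. Thus $RH\equiv Rh$, as required.
\end{proof}

\begin{Prop}\label{P:step}
Let $(F,a,g)$ be admissible, let $N^{-M}\le\eta\le1$, and suppose that
\begin{equation}\label{e:hypothesis}
\sup|\Phi(F)+\eta^2X(a^2)+g|\le\eta^4\lambda^{-2}.
\end{equation}
If $N$ is large enough in terms of the fixed data, then there is $G\in\cA(\eta\lambda^{-3/4})\cap\cH$ such that
$$\sup|\Phi(F+w+G)+g|\le N^{-M}.$$
The fast part of $G$ is supported in a zone that depends only on $M$, $\chi$, $Z$ and $Z'$.
\end{Prop}

\begin{proof}
The $C^j$ norm of the function in \eqref{e:hypothesis} is $\lesssim N^{(j+2)/20}$. By interpolation between $C^0$ and $C^{2j}$, this function lies in $\cB(N^C\eta^2/\lambda)$. Next,
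$$\Phi(F_1)=\Phi(F+w)+D_FG_W+2Q(w,G_W)+Q(G_W,G_W).$$
We apply Lemma~\ref{L:corrugation} and Lemma~\ref{L:sizes}(4), using the supremum bounds for $w$. This gives $\Phi(F_1)+g\in\cB(t_1)$ with $t_1=\mu^C\eta^2/\lambda$.

Suppose that $\Phi(F_i)+g=-Rh_i$, where $h_i\in\cA(t_i)$ is even and $t_i=N^{1-i}t_1$. Let $G_i$ be the function given by Lemma~\ref{L:inverse} for $h_i$, and put $F_{i+1}=F_i+G_i$. Then
$$\Phi(F_{i+1})+g=(D_{F_1}G_i-Rh_i)+2Q(G_1+\dots+G_{i-1},G_i)+Q(G_i,G_i).$$
Since $G_j\in\cA(\mu^Ct_j/\eta)$, the right-hand side lies in $\cB(t)$ with
$$t=\big(N^C\mu^{-1/2}+\lambda^{1/2}\mu^Ct_1\eta^{-2}\big)t_i\lesssim t_i/N .$$
So the induction continues. After a number of steps depending only on $M$, the error is at most $N^{-M}$. The total correction $G=G_W+G_1+G_2+\cdots$ lies in $\cA(\mu^C\eta/\lambda)\subset\cA(\eta\lambda^{-3/4})$. We have used a fixed finite sequence of operations, and each of them enlarges zones in a way that depends only on the zones involved. This gives the last statement.
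\end{proof}

We can now solve the exact equation.

\begin{Th}\label{T:main}
There is $\eps_0>0$ such that for every $\eps\in[0,\eps_0]$ there exists a real function $f_\eps\in C^\infty(\mS^2)$ with
\begin{equation}\label{e:main}
\la\dot f_\eps^2-f_\eps^2\ra+\la f_\eps\ra^2=(1+\eps\la f_\eps\ra)^2
\end{equation}
on every great circle. The $C^2$ norms of the functions $f_\eps$ are bounded uniformly in $\eps$.
\end{Th}

\begin{proof}
By \eqref{e:Phi} we have to solve $\Phi(F)=0$. We apply Proposition~\ref{P:step} infinitely many times, passing each time from $N$ to $N_+=\lambda^{40}$. Let $\lambda_+$ be the value of $\lambda$ that corresponds to $N_+$. After each application we {\it truncate} $F'=F+w+G$, that is, we discard its spherical harmonics of degree greater than $\lambda^2=N_+^{1/20}$. Since $\|F'\|_j\lesssim\lambda^j$ for all $j$, truncation changes $F'$ and $\Phi(F')$ by $O(\lambda^{-l})$ in $C^k$, for all $k$ and $l$.

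In the first application $\eps=0$ and $\eta=1$. Take $F_0,a_0,\delta,r_1,\kappa$ from Proposition~\ref{P:relaxed} with $n=40n_1n_2+1$. Let $\chi_0$ be a polar cutoff supported in $\{r<r_1\}$ and equal to $1$ in a neighborhood of $\{r\le\delta\}$. Take $Z'=\{r\ge\delta\}$ and a zone $Z\subset\{r>\delta\}$ whose interior contains $\supp(1-\chi_0)$. Put $\eta_+=\lambda_+^{-20}$, and define $M$ by $N^{-M}=\eta_+^6$. These choices determine the zone in Proposition~\ref{P:step}.

Fix a polar cutoff $\chi_1$ whose support is disjoint from that zone and from $Z'$. Fix also a smooth even function $a_1$ with values in $[0,1]$, supported in a zone, and equal to $1$ on a zone whose interior contains $\supp(1-\chi_1)$.

Mollify $a_0$ near the equator at the scale $N^{-1/20}$, using an even kernel with $n$ vanishing moments. The resulting even function $a$ satisfies $\|a\|_{C^j}\lesssim N^{j/20}$ and $\sup|a-a_0|\lesssim N^{-n/20}=o(\lambda^{-2})$. With $g=\eta_+^2X(a_1^2)$, the triple $(F_0,a,g)$ is admissible for $\chi_0$ and suitable fixed constants, and it satisfies \eqref{e:hypothesis}. Let $F'=F_0+w+G$ be given by Proposition~\ref{P:step}, and let $F_*$ be its truncation.

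We check that $F_*$ is nondegenerate, uniformly as $N\to\infty$. The slow part $G^s$ of $G$ tends to $0$ in $C^{10}$. By \eqref{e:sup}, the fast part tends to $0$ uniformly, together with its derivatives $\dz$ and $\dth^2$. Also $w$, $w_{\theta\theta}$ and $w_z-V$ tend to $0$ uniformly. By \eqref{e:ell} and \eqref{e:profile},
$$\ell_{F'}=\ell_{F_0}E+o(1),\qquad |E|\ge1 .$$
Over $\supp\chi_1$ we have $\Lambda_{F'}-\Lambda_{F_0}=\ddot G^s+G^s-\la w+G\ra$. Here $\|\la w+G\ra\|_{5/4}\lesssim\|w+G\|_{3/4}\to0$, and multiplication is continuous from $H^{5/4}\times H^{1/2}$ to $H^{1/2}$. Together with \eqref{e:weighted}, this shows that $\|S_{F',\chi_1}-S_{F_0,\chi_1}\|\to0$.

It follows that there are $c_*,d_*>0$, independent of $N$, with the following property. If $N$ is large, $\eps$ is small enough in terms of $N$, and $F\in\cH$ satisfies $\|F-F_*\|_{C^{10}}\le d_*$, then
\begin{equation}\label{e:open}
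|\ell_F|\ge c_*,\qquad\|S_{F,\chi_1}\|\le1/2,\qquad\sup|F|\le\sup|F_0|+1 .
\end{equation}

We turn to the later applications. For an integer $m\ge20$, call $F\in\cH$ {\it $(N,m)$-good} if it is a sum of spherical harmonics of degree at most $N^{1/20}$ and
$$\sup|\Phi(F)+\eta^2X(a_1^2)|\le\eta^5,\qquad\text{where }\eta=\lambda^{-m}.$$
For $\eps=0$ the function $F_*$ is $(N_+,20)$-good, with strict inequality. So it remains good for all sufficiently small $\eps$.

Suppose that $F$ is $(N,m)$-good and satisfies \eqref{e:open}. Let $m_+\in\{m,m+1\}$, and put $\eta_+=\lambda_+^{-m_+}$ and $g=\eta_+^2X(a_1^2)$. Define $M$ by $N^{-M}=\eta_+^6$; it depends only on $m_+$. By Bernstein's inequality and \eqref{e:open}, the triple $(F,a_1,g)$ is admissible for $\chi_1$, with constants that depend neither on the step nor on the initial value of $N$. Condition \eqref{e:hypothesis} holds because $\eta^5+\eta_+^2\le\eta^4\lambda^{-2}$. If $N$ exceeds a threshold $N(m)$, then Proposition~\ref{P:step} and truncation produce an $(N_+,m_+)$-good function $F_+$. The difference $F_+-F$ is the truncation of $w+G$, so its $C^k$ norm is $\lesssim\eta\lambda^{k+2}$. After increasing $N(m)$ we have
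\begin{equation}\label{e:increment}
\|F_+-F\|_{C^{m-4}}\le1/\lambda .
\end{equation}

Now fix the initial value of $N$ so large that $N_+\ge N(20)$ and the sum of $1/\lambda$ over all later steps is at most $d_*$. This fixes $F_*$, and then we fix $\eps_0$. Starting from $F_*$ we iterate, and we raise $m$ by one whenever $N_+\ge N(m+1)$. By \eqref{e:increment}, all iterates stay within $d_*$ of $F_*$ in $C^{10}$, so \eqref{e:open} continues to hold. Since $m\to\infty$, the iterates converge in $C^\infty$. The limit $F$ satisfies $\Phi(F)=0$ and $\|F-F_*\|_{C^{10}}\le d_*$. It remains to take $f_\eps=\Re F+\operatorname{Im}F$.
\end{proof}

Theorem~\ref{T:IQ} now follows. Let $h=1+\eps f_\eps$. Since the $f_\eps$ are bounded in $C^2$, the form $\nabla^2h+hI$ is positive definite for all small $\eps>0$. So $h$ is the support function of a convex body $K$ with $C^\infty$ boundary of positive curvature \cite[Sec.~2.5]{Sch}. By \eqref{e:deficit} and \eqref{e:main},
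$$\per(K|u^\bot)^2-4\pi\area(K|u^\bot)=4\pi^2\eps^2\la h\ra^2=\eps^2\per(K|u^\bot)^2$$
for all $u\in\mS^2$. This is \eqref{e:IQ} with $q=1-\eps^2$. \qed

\section{Proof of Theorem~\ref{T:deficit}}

Let $f_0$ be the function given by Theorem~\ref{T:main} for $\eps=0$. For a large constant $c$, the function
$$h=c+\frac{\sqrt d}{2\pi}\,f_0$$
is the support function of a convex body with $C^\infty$ boundary of positive curvature. By \eqref{e:deficit} and \eqref{e:main}, each projection of this body has isoperimetric deficit $d$. \qed

\begin{Rem}
The construction uses both the even and the odd part of the support function, since the oscillation turns the vector $\ell_F$ in the complex plane. It does not decide whether a centrally symmetric body satisfying \eqref{e:IQ} must be a ball. We also do not know the smallest value of $q$ for which \eqref{e:IQ} has a solution.
\end{Rem}

\end{document}
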